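\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Sharp symmetry breaking for the H\'enon equation]
{Sharp symmetry breaking, uniqueness and Morse index for the
H\'enon equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the H\'enon problem $-\Delta u=|x|^\alpha u^p$ in the unit disc,
with Dirichlet conditions. Its radial solution becomes unstable in the $k$-th
angular mode at a value $\alpha_k(p)$. For $p$ close to $1$ we show that these
linear thresholds are sharp for the nonlinear problem: a nonradial positive
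solution invariant under the rotation of angle $2\pi/k$ exists if and only if
$\alpha>\alpha_k(p)$. For all such $\alpha$ the least energy solution with this
symmetry is unique and nondegenerate up to rotations. For every $p>1$ we prove
that its Morse index is $2k-1$. The main step is a nondegeneracy theorem for the
half-Laplacian on the circle. It also gives, for every $p>1$, the uniqueness of
the periodic ground states of $|D|u+\lambda u=u^p$.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the H\'enon problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\beta^2|x|^\alpha u^p &\text{in }B_1,\\
u>0 &\text{in }B_1,\\
u=0 &\text{on }\partial B_1,
\end{cases}
\qquad \beta=\frac{2+\alpha}2,
\end{equation}
where $B_1\subset\R^2$ is the unit disc, $p>1$ and $\alpha>0$. The factor
$\beta^2$ can be removed by scaling $u$.

If $v_p$ is the solution for $\alpha=0$, then $v_p(|x|^\beta)$ is the only radial
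solution of \eqref{P}. Gladiali, Grossi and Neves \cite{GGN} showed that its
linearization is governed by the number
\begin{equation}\label{nu}
\nu_1(p)=\inf_{\eta\in C_0^\infty(0,1),\ \eta\not\equiv0}
\frac{\int_0^1\big((\eta')^2-p\,v_p^{p-1}\eta^2\big)r\,dr}
{\int_0^1 r^{-1}\eta^2\,dr}<0 .
\end{equation}
The radial solution is degenerate exactly at the values
\[
\alpha_k(p)=\frac{2k}{\sqrt{-\nu_1(p)}}-2,\qquad k=1,2,\dots
\]
Its Morse index is $1+2\#\{k:\alpha_k<\alpha\}$, and a continuum of nonradial
solutions bifurcates at each $\alpha_k$.

Bifurcation theory does not tell where these continua go. They might turn back
or branch, and nonradial solutions might exist while the radial one still has
Morse index $1$. The set of parameters for which they exist is left undetermined
in \cite[Remark 3.3]{GGN}. For ground states the question goes back to Smets, Su
and Willem \cite{SSW}, who discovered that they are nonradial when $\alpha$ is
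large. Bounds for the threshold are given in \cite{SSW,MS}. The limits
$\alpha\to\infty$, $p\to\infty$ and $p\to1$, with the other parameter fixed, are
studied in \cite{BW,AG,A}. To our knowledge the exact threshold was not known for
any $p$.

Sharp results exist for related problems. Dolbeault, Esteban and Loss \cite{DEL}
proved that linear instability gives the exact threshold in the
Caffarelli--Kohn--Nirenberg inequalities, where the radial solution is explicit.
For the exponential nonlinearity in the disc, Chen, Li, Li and Wei \cite{CLLW}
have counted all solutions when the parameter is small. For $\alpha=0$,
uniqueness has recently been proved in convex planar domains \cite{BCDT,CLPZZ}.

We call a function \emph{$k$-symmetric} if it is invariant under the rotation of
angle $2\pi/k$. A \emph{$k$-ground state} is a solution of \eqref{P} which minimizes
\[
\int_{B_1}|\nabla u|^2\Big/\Big(\int_{B_1}|x|^\alpha|u|^{p+1}\Big)^{\frac2{p+1}}
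\]
among $k$-symmetric functions of $H^1_0(B_1)$. For $k=1$ these are the usual
ground states. Our first result concerns all positive solutions.

\begin{theorem}\label{t1}
There is $p_0>1$ such that, for $1<p<p_0$, $\alpha>0$ and $k\ge1$, problem
\eqref{P} has a nonradial $k$-symmetric solution if and only if
$\alpha>\alpha_k(p)$. In particular, \eqref{P} has exactly one solution if and
only if $\alpha\le\alpha_1(p)$. Moreover, if $j$ is the first zero of the Bessel
function $J_0$,
\begin{equation}\label{asym}
\lim_{p\to1}(p-1)\alpha_k(p)=\frac{4k}{j^2J_1(j)^2}\approx 2.566\,k .
\end{equation}
\end{theorem}

The second result describes the whole of each branch. Note that $p_0$ depends
neither on $k$ nor on $\alpha$.

\begin{theorem}\label{t2}
Let $1<p<p_0$, $k\ge1$ and $\alpha>\alpha_k(p)$. Then the $k$-ground state is
nonradial and unique up to rotations. The kernel of its linearized operator in
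$H^1_0(B_1)$ is spanned by $\partial_\theta u$. Suitably rotated, the $k$-ground
states form a $C^1$ curve parametrized by $\alpha\in(\alpha_k,\infty)$, which tends
to the radial solution as $\alpha\to\alpha_k$.
\end{theorem}

So these branches have no turning points and no secondary bifurcations. The
Morse index can be computed with no restriction on $p$.

\begin{theorem}\label{t3}
Let $p>1$, $\alpha>0$ and let $u$ be a nonradial $k$-ground state. Then the Morse
index of $u$ in $H^1_0(B_1)$ is $2k-1$, and every solution of the linearized
problem is $k$-symmetric.
\end{theorem}

Hence for $\alpha_K<\alpha\le\alpha_{K+1}$ there are nonradial solutions of index
$1,3,\dots,2K-1$, besides the radial one, which has index $2K+1$.

Let us describe the proof of Theorems \ref{t1} and \ref{t2}. By \eqref{asym},
symmetry breaks when $\alpha$ is of order $1/(p-1)$, so the problem is not a
perturbation of a linear one. We show that the quotient of a solution by the
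radial one converges to a solution of
\[
|D|w=w\log w,\qquad |D|=(-\partial_s^2)^{1/2},
\]
on a circle or on the line. On the line, nondegeneracy follows from the argument
of Frank and Lenzmann \cite{FL}. That argument uses dilations, which are not
available on a circle. We replace them by the Kazdan--Warner identity and the
first Fourier coefficient of the equation, each written both for the solution
and for a hypothetical element $\phi$ of the kernel. A nodal argument shows that
$\phi/w'$ is monotone, and this lets us combine these identities into the
integral of a nonnegative function. Uniqueness then follows by continuation, as
in \cite{L,FL}.

The argument on the circle works for every power, and gives a result of
independent interest.

\begin{theorem}\label{t4}
Let $p>1$ and $\lambda>0$. The positive least energy solution of
\begin{equation}\label{stek}
\Delta u=0\ \text{ in }B_1,\qquad \partial_\nu u+\lambda u=u^p\ \text{ on }\partial B_1
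\end{equation}
is unique up to rotations. It is constant if and only if $(p-1)\lambda\le1$.
Otherwise the kernel of its linearized operator is spanned by $\partial_\theta u$.
\end{theorem}

The traces of these solutions are periodic waves of the generalized
Benjamin--Ono equation. For $p=2$ all of them were found by Amick and Toland
\cite{AT}. The range in which the minimizer is constant is known from Beckner's
inequalities \cite{B}. What is new is the range $(p-1)\lambda>1$ for $p\ne2$.

\begin{remark}
We have not been able to prove Theorems \ref{t1} and \ref{t2} for all $p>1$, and
our $p_0$ is not explicit. For $\alpha>\alpha_1$ we also do not exclude solutions
other than the radial one and the $k$-ground states.
\end{remark}

Section \ref{s2} contains a change of variables and some estimates which are
uniform as $p\to1$. Theorem \ref{t3} is proved in Section \ref{s3}. The limit
problem is studied in Section \ref{s4}. Theorems \ref{t1} and \ref{t2} are proved
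in Section \ref{s5}, and Theorem \ref{t4} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

For a solution $u$ of \eqref{P} we set
\[
Q_u(\varphi)=\int_{B_1}|\nabla\varphi|^2-p\beta^2|x|^\alpha u^{p-1}|\varphi|^2 .
\]
The associated bilinear form satisfies
$Q_u(u,\varphi)=(1-p)\beta^2\int|x|^\alpha u^p\varphi$. The next lemma is
essentially known, see \cite{SW}.

\begin{lemma}\label{gs}
For each $k$ there is a $k$-ground state. Any $k$-ground state $u$ satisfies
\begin{equation}\label{ind}
Q_u(\varphi)\ge0\quad\text{for all $k$-symmetric $\varphi$ with }
\int_{B_1}|x|^\alpha u^p\varphi=0 .
\end{equation}
If $\alpha>\alpha_k$, it is nonradial. If it is nonradial, then after a rotation
it is even in $\theta$, we have $u_\theta<0$ for $0<\theta<\pi/k$, and $u_\theta$
spans the kernel of $Q_u$ among odd $k$-symmetric functions.
\end{lemma}

\begin{proof}
Existence follows from Rellich's theorem, and \eqref{ind} is the second order
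condition for a minimum. If $\alpha>\alpha_k$, by \eqref{nu} the radial solution
violates \eqref{ind} with some $\varphi=\eta(r^\beta)\cos k\theta$.

Let $\iota$ be a reflection of the circle $\R/\frac{2\pi}k\mathbb Z$. The
polarization of $u$ with respect to $\iota$ is again a minimizer. Hence
$|u-u\circ\iota|$ solves a linear elliptic equation on each side of the axis. By
the strong maximum principle, $u-u\circ\iota$ does not change sign there. Since
$\iota$ is arbitrary, $u$ is even and nonincreasing in $(0,\pi/k)$ after a
rotation. If $u$ is nonradial, $-u_\theta$ is therefore a first Dirichlet
eigenfunction of the linearized operator in this sector.
\end{proof}

In the rest of this section $\e=p-1\le\frac18$ is small, and $c,C$ are positive
constants independent of $p$ and of the period $T$ introduced below. Set
\[
V(y)=\frac{v_p(e^{-y})}{v_p(0)},\qquad \Lambda=v_p(0)^{p-1},
\qquad\text{so that}\quad -V''=\Lambda e^{-2y}V^p .
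\]
We have $V(y)=Z(\sqrt\Lambda e^{-y})$, where $Z''+Z'/r+|Z|^{p-1}Z=0$, $Z(0)=1$,
$Z'(0)=0$, and $\sqrt\Lambda$ is the first zero of $Z$. As $p\to1$, $Z\to J_0$ in
$C^1_{loc}$. Hence $\Lambda\to j^2$ and
\begin{equation}\label{V}
c\min\{y,1\}\le V(y)\le C\min\{y,1\},\qquad 1-Ce^{-2y}\le V(y)\le1 .
\end{equation}
Let $I=\int_0^\infty e^{-2y}V^{p+1}dy$ and $\delta=\e\Lambda I$. Then
\begin{equation}\label{delta}
\frac\delta\e\to j^2\int_0^1J_0(jr)^2r\,dr=\frac{j^2J_1(j)^2}2\qquad\text{as }p\to1 .
\end{equation}

In the variables $\xi=\beta\theta$, $y=\beta\log(1/r)$, equation \eqref{P} reads
$-u_{\xi\xi}-u_{yy}=e^{-2y}u^p$. We write a $k$-symmetric solution as
\[
u=v_p(0)\,V(y)\,w(s,t),\qquad s=\delta\xi,\quad t=\delta y .
\]
Then $w$ is defined on $\Sigma_T=(\R/2T\mathbb Z)\times(0,\infty)$, with
$T=\pi\delta\beta/k$, and it solves
\begin{equation}\label{W}
-\operatorname{div}(a(t)\nabla w)=\sigma(t)\,h_p(w),\qquad w>0 .
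\end{equation}
Here
\[
a=V(y)^2,\qquad \sigma=\frac{e^{-2y}V(y)^{p+1}}{\delta I},\qquad
h_p(w)=\frac{w^p-w}{p-1},\qquad h_1(w)=w\log w .
\]
The radial solution is $w\equiv1$, and $\alpha$ and $k$ enter only through $T$.
As $p\to1$ we have $a\to1$ locally uniformly in $t>0$, while the probability
measure $\sigma(t)dt$ tends to the Dirac mass at $0$.

We write $d\sigma=\sigma(t)\,ds\,dt$, denote by $\|\cdot\|_q$ the norm of
$L^q(\Sigma_T,d\sigma)$, and set $\E(\eta)=\int_{\Sigma_T}a|\nabla\eta|^2$. Let
$H_T$ be the space of those $\eta$ for which $\varphi=V\eta$ is a $k$-symmetric
function of $H^1_0(B_1)$. Integration by parts gives
\begin{equation}\label{forms}
\frac1k\int_{B_1}|\nabla\varphi|^2=\E(\eta)+\frac1\e\|\eta\|_2^2,\qquad
\frac1kQ_u(\varphi)=Q_w(\eta):=\E(\eta)-\int h_p'(w)\eta^2d\sigma .
\end{equation}
We shall always have $T\ge1$. Since $\delta$ is small, every such $T$ can be
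obtained with $k=1$ and some $\alpha>0$.

Let $A$ be the self-adjoint operator on $L^2(d\sigma)$ defined by $\E$ on $H_T$.
It has compact resolvent, and \eqref{W} reads $Aw=h_p(w)$. By elliptic regularity
for $V\eta$, the solutions of \eqref{W}, the solutions of its linearization and
the eigenfunctions of $A$ are bounded, and so is any $\eta$ with $A\eta$ bounded.
Let $\lambda(T)$ be the lowest eigenvalue of $A$ on functions of the form
$\chi(t)\cos(\pi s/T)$. Since $h_p'(1)=1$, \eqref{nu} and \eqref{forms} give
\begin{equation}\label{Tp}
\lambda(T)\ge1\iff T\le T_p:=\frac{\pi\delta}{\sqrt{-\nu_1(p)}}
\iff\alpha\le\alpha_k(p).
\end{equation}

\begin{lemma}\label{sob}
Let $T\ge1$, $\eta\in H_T$ and $\hat\eta(s)=\eta(s,\delta)$. Then
\begin{gather}
\|\eta-\hat\eta\|_q^q\le C\delta\,\E(\eta)^{q/2}\quad(q=2,3),\label{tr}\\
\|\eta\|_3^2\le C\big(\E(\eta)+\|\eta\|_2^2\big).\label{S}
\end{gather}
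If $A\eta$ is bounded, then
\begin{equation}\label{inf}
\sup\eta\le\|\eta\|_2+C\|(A\eta+\eta)_+\|_4,\qquad
\|\eta\|_\infty\le C\big(\|\eta\|_2+\|A\eta\|_4\big).
\end{equation}
\end{lemma}

\begin{proof}
In the variables $(\xi,y)$, cut the cylinder into strips $S=J\times(0,\infty)$
with $1\le|J|\le2$. For each of them there is a constant $c_S$ such that
\[
\int_S|\eta-c_S|^qe^{-2y}V^{p+1}+\int_J|\eta(\xi,1)-c_S|^q
\le C\Big(\int_SV^2|\nabla\eta|^2\Big)^{q/2}.
\]
Indeed, by \eqref{V}, for $y<1$ this is the Poincar\'e--Sobolev inequality in the
product of $J$ with the unit ball of $\R^3$. For $y>1$ we use the Poincar\'e and
trace inequalities on rectangles of height one. The averages of $\eta$ on
consecutive rectangles differ by at most $C(\int_SV^2|\nabla\eta|^2)^{1/2}$, and
this linear growth is absorbed by $e^{-2y}$. Summing over the strips and using
$ds=\delta\,d\xi$ we get \eqref{tr}.

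Since $a\ge c$ for $t>\delta$, the square of the $H^{1/2}$ seminorm of $\hat\eta$
is at most $C\E(\eta)$. The embedding $H^{1/2}\subset L^3$ is uniform for
$T\ge1$, so \eqref{tr} gives \eqref{S}.

For \eqref{inf} we use Stampacchia's method. Let $F=\|(A\eta+\eta)_+\|_4$ and let
$\omega(l)$ be the $\sigma$-measure of $\{\eta>l\}$. Testing with $(\eta-l)_+$ and
using \eqref{S} we find
\[
\omega(l')\le\Big(\frac{CF}{l'-l}\Big)^3\omega(l)^{5/4}\qquad\text{for }l'>l\ge0 .
\]
As $\omega(\|\eta\|_2)\le1$, the usual iteration gives the first inequality. The
second follows by applying it to $\pm\eta$ and using
$\|\eta\|_4^2\le\|\eta\|_2\|\eta\|_\infty$.
\end{proof}

We set $\Sigma_\infty=\R\times(0,\infty)$, and regard functions on $\Sigma_T$ as
periodic functions on $\Sigma_\infty$. When $T_n\to T<\infty$, periodic test
functions are adapted to the period $2T_n$ by a dilation of $s$.

\begin{lemma}\label{comp}
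Let $p_n\to1$, $1\le T_n\to T\le\infty$, and let $\eta_n\in H_{T_n}$ satisfy
$\E(\eta_n)+\|\eta_n\|_2^2\le C$. Along a subsequence, $\eta_n$ converges weakly
in $H^1_{loc}(\{t>0\})$ to a function $\eta$ on $\Sigma_T$, and
\begin{gather*}
\int_{\{|s|<R\}}|\eta_n(s,t)-\eta(s,0)|^3d\sigma\to0,\qquad
\int_{\Sigma_T}|\nabla\eta|^2\le\liminf\E(\eta_n),\\
\int a\nabla\eta_n\cdot\nabla\zeta\to\int\nabla\eta\cdot\nabla\zeta
\end{gather*}
for all $R>0$ and $\zeta\in C_c^\infty(\overline{\Sigma_T})$. If $T<\infty$, the
eigenvalues of $A$ on even functions converge to $l\pi/T$, $l\ge0$, and those on
odd functions to $l\pi/T$, $l\ge1$. The eigenfunctions converge as well.
Finally, $T_p\to\pi$ as $p\to1$.
\end{lemma}

\begin{proof}
The functions $\eta_n(s,t+\delta)$ are bounded in $H^1$ of every bounded subset
of $\Sigma_\infty$. Hence their traces $\hat\eta_n$ converge in $L^3_{loc}$ along
a subsequence, and the first limit follows from \eqref{tr}. The other two hold
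because $a\le1$ and $a\to1$ uniformly for $t\ge\tau>0$. Note that the region
$t<\tau$ contributes $O(\sqrt\tau)$ to the last integral.

This gives the lower bound for the min-max values of $\E$. The upper bound
follows by testing with the harmonic extensions of trigonometric polynomials.
In particular $\lambda(T)\to\pi/T$, and \eqref{Tp} gives $T_p\to\pi$.
\end{proof}

\section{The Morse index}\label{s3}

\begin{proof}[Proof of Theorem \ref{t3}]
We normalize $u$ as in Lemma \ref{gs} and use complex valued functions. The space
$H^1_0(B_1)$ is the $Q_u$-orthogonal sum of the $k$ spaces
\[
X_\omega=\{\varphi:\ \varphi(r,\theta+2\pi/k)=\omega\,\varphi(r,\theta)\},
\qquad\omega^k=1 .
\]
By \eqref{ind} and $Q_u(u)<0$, the index on $X_1$ is $1$. So it suffices to show
that, for $\omega\ne1$, $Q_u$ has index $2$ and trivial kernel on $X_\omega$.

Let $S_1,S_2$ be the sectors $0<\theta<\pi/k$ and $\pi/k<\theta<2\pi/k$, and let
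\[
Y=\Big\{\varphi\in X_\omega:\ \int_{S_1}|x|^\alpha u^p\varphi
=\int_{S_2}|x|^\alpha u^p\varphi=0\Big\}.
\]
A function on $S_i$ extends by even reflections to a $k$-symmetric one. Hence, by
\eqref{ind}, each sector gives a nonnegative contribution to $Q_u(\varphi)$ when
$\varphi\in Y$. Suppose $Q_u(\varphi)=0$. Then $\varphi$ is a constrained minimizer
in each sector, and testing with $u$ shows that the Lagrange multiplier vanishes.
So $\varphi$ solves the linearized equation in each sector, with Neumann
conditions on the two radii. By unique continuation it is even with respect to
every ray $\theta=l\pi/k$. It is then $k$-symmetric, and so $\varphi=0$. Thus
$Q_u>0$ on $Y\setminus\{0\}$, and the index plus the nullity on $X_\omega$ is at
most $2$.

Now consider the functions of $X_\omega$ which are constant multiples of
$u_\theta$ in each of $S_1$ and $S_2$. They form a space of dimension two on which
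$Q_u$ vanishes. If the index were less than $2$, a nonzero function of this space
would be orthogonal to the negative eigenspace, and would therefore lie in the
kernel. By unique continuation it would be a multiple of $u_\theta\in X_1$, which
is impossible.
\end{proof}

\section{The limit problem}\label{s4}

In this section $p\ge1$ is arbitrary and $h=h_p$. We study the bounded solutions of
\begin{equation}\label{L}
\Delta w=0\ \text{ in }\Sigma_T,\qquad -w_t=h(w)\ \text{ on }\{t=0\},\qquad w>0 .
\end{equation}
They are smooth up to the boundary. The case $T=\infty$ is considered only for
$p=1$, and we then require $\nabla w\in L^2(\Sigma_\infty)$ and
$w^2(1+|\log w|)\in L^1(\R)$. The form
\[
Q_w(\eta)=\int_{\Sigma_T}|\nabla\eta|^2-\int_{\{t=0\}}h'(w)\eta^2
\]
is defined for $\nabla\eta\in L^2(\Sigma_T)$ and
$\int_{\{t=0\}}(1+|h'(w)|)\eta^2<\infty$. By truncation and logarithmic cut-off,
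$C_c^\infty(\overline{\Sigma_T})$ is dense in this domain. Since $wh'-h=w^p$, we
have $Q_w(w,\eta)=-\int w^p\eta$. Therefore every $\phi$ in the kernel of $Q_w$
satisfies
\begin{equation}\label{orth}
\int_{\{t=0\}}w^p\phi=0 .
\end{equation}

A solution of \eqref{L} or of \eqref{W} is called \emph{monotone} if it is even in
$s$ and nonincreasing for $0<s<T$. It has \emph{index one} if $Q_w(\eta)\ge0$
whenever $\int w^p\eta=0$. For \eqref{W} this integral is taken with respect to
$d\sigma$.

Let $T<\infty$, $\mu=\pi/T$ and $\theta=\mu s$. We identify harmonic functions
with their traces. Then \eqref{L} and its linearization become
\[
\mu|D|w=h(w),\qquad \mu|D|\phi=h'(w)\phi\qquad\text{on }\R/2\pi\mathbb Z .
\]
For $b>0$ and $z>0$ define
\[
H_b(z)=h(z)-b\big(h'(z)-\mu\big).
\]

\begin{lemma}\label{ids}
If $w$ solves \eqref{L} and $\phi$ is in the kernel of $Q_w$, then
\begin{equation}\label{KW}
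\int_{-\pi}^\pi H(w)\,w'\sin\theta\,d\theta=0,\qquad
\int_{-\pi}^\pi H(w)\,\phi\cos\theta\,d\theta=0
\end{equation}
for $H=h$ and for $H=h'-\mu$, and hence for $H=H_b$.
\end{lemma}

\begin{proof}
For $H=h'-\mu$, multiply the two equations by $\cos\theta$ and integrate, by parts
in the first case. For $H=h$ we use the Kazdan--Warner type identity
\[
\int_{-\pi}^\pi\sin\theta\,\big(f'|D|g+g'|D|f\big)\,d\theta=0 .
\]
On Fourier modes it reduces to $n|n+1|=(n+1)|n|$. The choice $f=g=w$ gives the
first formula. The choice $f=w$, $g=\phi$ gives $\int\sin\theta\,(h(w)\phi)'=0$,
which is the second.
\end{proof}

\begin{lemma}\label{H}
The function $z^{-p}H_b(z)$ is first strictly decreasing and then strictly
increasing, and it is positive for small and for large $z$.
\begin{itemize}
\item[i)] If $\mu\ge1$, then $H_{1/p}(z)>0$ for $z\neq1$.
\item[ii)] Let $\mu<1$, and define $z_*\in(0,1)$ by $h'(z_*)=\mu$. Then $H_b$ has
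exactly two zeros $z_-(b)<z_+(b)$. The maps $z_-$ and $z_+$ are increasing
homeomorphisms from $(0,\infty)$ onto $(0,z_*)$ and $(1,\infty)$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
From $zh'-ph=z$ and $zh''-ph'=-ph/z$ we get
\[
z^{p+1}\big(z^{-p}H_b\big)'=z+bp\,\frac{h(z)}z-bp\mu .
\]
The right hand side is strictly increasing, negative near $0$ and positive for
large $z$. The sign of $H_b$ for small and large $z$ is immediate.

If $\mu=1$ and $b=1/p$, the minimum is attained at $z=1$ and equals $0$. Since
$H_b$ increases with $\mu$, i) follows.

If $\mu<1$, then $H_b<0$ on $[z_*,1]$, so there is exactly one zero on each side
of this interval. A point $z\notin[z_*,1]$ is a zero for exactly one $b>0$, namely
$b=h(z)/(h'(z)-\mu)$. This quotient tends to $0$ as $z\downarrow0$ and as
$z\downarrow1$, which gives ii).
\end{proof}

\begin{proposition}\label{rig}
Let $T\le\pi$. Then $w\equiv1$ is the only monotone solution of \eqref{L}. If
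$p=1$, it is the only solution.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{KW} with $H=H_{1/p}$, since $w'\sin\theta\le0$.

Let $p=1$ and let $w$ be any solution. We claim that $M=\max w<e$. As $h(w)$ has
mean zero, Jensen's inequality shows that the mean $\bar w$ of $w$ is at most $1$.
The function $g=h(w)+1/e$ is nonnegative and has mean $1/e$, and
\[
w(\theta)=\bar w+\frac1{2\pi\mu}\int_{-\pi}^\pi G(\theta-\theta')g(\theta')\,d\theta',
\qquad G(\theta)=-2\log\Big|2\sin\frac\theta2\Big| .
\]
Suppose $M\ge e$. Then $g\le M\log M+1/e$. The integral is largest when $g$ takes
this value on the arc $|\theta-\theta'|<\vartheta=\pi/(1+eM\log M)$ and vanishes
elsewhere. Since $2\sin(\theta/2)\ge3\theta/\pi$ on $[0,\pi/3]$, we obtain
\[
M\le1+\frac1{e\vartheta}\int_0^\vartheta G
\le1+\frac2e\Big(1+\log\frac{1+eM\log M}3\Big).
\]
At $M=e$ the right hand side is less than $2.5$, and for $M\ge e$ its derivative
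is at most $4/e^2$. This contradiction proves the claim.

Hence $\max h'(w)<2\le2\mu$. Rotate $w$ so that $\int w\sin\theta=0$. Then
$d(\theta)=w(\theta)-w(-\theta)$ contains only Fourier modes $|n|\ge2$, so that
\[
2\int d^2\le\mu\int d\,|D|d\le\max h'(w)\int d^2 ,
\]
and $w$ is even. The second eigenvalue of $\mu|D|-h'(w)$ on odd functions is
positive. So if $w'\not\equiv0$, then $w'$ is a first odd eigenfunction and has a
sign in $(0,\pi)$. Thus $w$ or $w(\cdot+\pi)$ is monotone, and the first claim
applies.
\end{proof}

The next proposition is the main point of the paper.

\begin{proposition}\label{nd}
Let $w$ be a nonconstant monotone solution of \eqref{L} of index one. Then the
kernel of $Q_w$ contains no nonzero even function.
\end{proposition}

\begin{proof}
By the strong maximum principle and Hopf's lemma, $w_s<0$ for $0<s<T$, $t\ge0$.

\smallskip
\emph{Step 1. The trace of a nonzero element $\eta$ of the kernel does not take
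alternating signs at four consecutive points.}
This is Courant's argument, used as in \cite{FL}. The restrictions of $\eta$ to
its nodal domains span a space on which $Q_w=0$. If there were three nodal
domains, a nontrivial combination of two of the restrictions would satisfy
\eqref{orth}. It would be a constrained minimizer of $Q_w$, hence harmonic, and it
would vanish on the third domain. This is impossible, so $\{\eta>0\}$ and
$\{\eta<0\}$ are connected. The claim follows from the Jordan curve theorem.

Now suppose that $\phi\not\equiv0$ is even and lies in the kernel. By unique
continuation its trace does not vanish on an interval. By Step 1 and
\eqref{orth}, we may assume that $\phi\ge0$ on $[0,s_0]$ and $\phi\le0$ on
$[s_0,T)$ for some $s_0\in(0,T)$.

\smallskip
\emph{Step 2. The case $T=\infty$.}
Let $X=\chi(|(s,t)|/R)\,(s,t)$, where $\chi$ is a cut-off function equal to $1$ on
$[0,1]$. The divergence of
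\[
(X\cdot\nabla w)\nabla\phi+(X\cdot\nabla\phi)\nabla w-(\nabla w\cdot\nabla\phi)X
\]
vanishes for $|(s,t)|<R$ and is bounded by $C|\nabla w||\nabla\phi|$ elsewhere.
Its flux through $\{t=0\}$ is $\int X_1(h(w)\phi)_s=-\int\partial_sX_1\,h(w)\phi$.
Since $|h(w)\phi|\le|\log w|(w^2+\phi^2)\in L^1(\R)$, letting $R\to\infty$ gives
$\int\phi\,w\log w=0$. Together with \eqref{orth} this yields
\[
\int_\R\phi\,w\,\big(\log w-\log w(s_0)\big)=0 .
\]
The integrand is nonnegative and not identically zero, a contradiction.

\smallskip
From now on $T<\infty$, so that $\mu<1$ by Proposition \ref{rig}. Let
$\theta_0=\mu s_0$.

\emph{Step 3. The function $\varrho=-\phi/w'$ is nonincreasing in $(0,\pi)$, with
limits $+\infty$ and $-\infty$ at the endpoints.}
First, $w''(0)\ne0$. Otherwise, by oddness and the boundary condition, $w_s$ would
vanish at the origin together with its first and second derivatives. This is
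excluded by Serrin's corner lemma \cite{Se}. Likewise $w''(\pi)\neq0$.

All the functions $\phi+cw'$, $c\in\R$, lie in the kernel. If $\phi(0)=0$, then for
small $c>0$ such a function is positive just to the left of $0$, and then takes
the signs $-,+,-$ in $(0,\pi)$. This contradicts Step 1. So $\phi(0)>0$, and in the
same way $\phi(\pi)<0$. Finally, if $\varrho(\theta_1)<c<\varrho(\theta_2)$ with
$\theta_1<\theta_2$, then $\phi+cw'$ has signs $+,-,+,-$ at
$0,\theta_1,\theta_2,\pi$. This again contradicts Step 1.

\smallskip
\emph{Step 4. Choice of $b$.}
Set $g=\varrho\cot\theta$ and $d\nu=-w'\sin\theta\,d\theta$, which is a positive
measure on $(0,\pi)$. By \eqref{KW},
\begin{equation}\label{key}
\int_0^\pi(g-c)\,H_b(w)\,d\nu=0\qquad\text{for all }b>0,\ c\in\R .
\end{equation}
Let $J$ be the closed interval with endpoints $\theta_0$ and $\pi/2$. Then $g\le0$
on $J$. By Step 3, $g$ decreases strictly from $+\infty$ to $0$ on the left of $J$,
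and increases strictly from $0$ to $+\infty$ on the right of $J$.

We regard $g$ as a function of $z=w(\theta)\in(w(\pi),w(0))$, and set $g=+\infty$
for the other values of $z$. By \eqref{KW}, both $h(w)$ and $h'(w)-\mu$ change
sign, so the interval $(w(\pi),w(0))$ contains $1$ and $z_*$. By Lemma \ref{H},
$g(z_-(b))=+\infty>g(z_+(b))$ for small $b$, and the reverse holds for large $b$.
Hence there is $b$ with
\[
g(z_-(b))=g(z_+(b))=:c .
\]
We have $c<+\infty$, since otherwise $H_b(w)<0$ in $(0,\pi)$, against \eqref{KW}.
If $c>0$, then $g-c$ and $H_b(w)$ have the same sign everywhere, against
\eqref{key}. Therefore $c\le0$, which means that both $z_\pm(b)$ belong to $w(J)$.

\smallskip
\emph{Step 5. Conclusion.}
Suppose first that $\theta_0<\pi/2$, so that
$w(\pi/2)\le z_-(b)<z_+(b)\le w(\theta_0)$. We decrease $b$ until
$z_-(b)=w(\pi/2)$. Then $z_+(b)=w(\theta_1)$ with $\theta_0\le\theta_1<\pi/2$. By
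Lemma \ref{H}, the function
\[
\Gamma(\theta)=\cos\theta\;w^{-p}H_b(w)
\]
is positive and strictly decreasing in $(0,\theta_1)$, and nonpositive in
$[\theta_1,\pi]$.

If instead $\theta_0>\pi/2$, we increase $b$ until $z_+(b)=w(\pi/2)$. Then
$z_-(b)=w(\theta_1)$ with $\pi/2<\theta_1\le\theta_0$. Now $\Gamma$ is nonnegative in
$[0,\theta_1]$, and negative and strictly decreasing in $(\theta_1,\pi)$.

In both cases $\phi\,(\Gamma-\Gamma(\theta_0))$ is nonnegative and not identically
zero. On the other hand, \eqref{KW} and \eqref{orth} give
$\int_0^\pi\phi\,w^p(\Gamma-\Gamma(\theta_0))\,d\theta=0$. This contradiction ends
the proof.
\end{proof}

\section{The case of $p$ close to $1$}\label{s5}

For a solution of \eqref{W} we set $M(w)=\int w^{p+1}d\sigma$. By \eqref{forms},
ground states minimize
\[
\mathcal R(\eta)=\frac{\e\E(\eta)+\|\eta\|_2^2}{\|\eta\|_{p+1}^2},
\]
and $\mathcal R(w)=M(w)^{\e/(p+1)}$ for every solution. Take a fixed smooth $\eta$
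with $0\le\eta\le1$, $\eta(0,0)=1$ and support in $\{|s|<1,\ t<1\}$. Since
$\eta^{p+1}\ge\eta^2+\e\eta^2\log\eta$, we get $\mathcal R(\eta)\le1+C\e$. Hence
there is a constant $M_0$, independent of $p$ and of $T\ge1$, such that
\begin{equation}\label{M0}
M(w)\le M_0\qquad\text{for all ground states.}
\end{equation}

\begin{lemma}\label{conv}
Let $p_n\to1$, $1\le T_n\to T$, and let $w_n$ solve \eqref{W}. Assume either that
$T<\infty$, or that the $w_n$ are monotone and $M(w_n)\le M_0$. Then
$\E(w_n)+\|w_n\|_2+\|w_n\|_\infty\le C$. A subsequence converges, in the sense of
Lemma \ref{comp}, to a solution $w$ of \eqref{L} with $p=1$. If $w\equiv1$, then
$\|w_n-1\|_\infty\to0$.
\end{lemma}

\begin{proof}
We write $h_n=h_{p_n}$ and $E_n=\{w_n>1/3\}$. In both cases
$\int_{E_n}w_n\,d\sigma\le C$. For $T<\infty$ this holds because
$\int h_n(w_n)d\sigma=0$, so that $w_n$ has mean at most $1$ by Jensen's inequality.

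Since $\e\le1/8$, we have $h_n(z)+z\le0$ for $z\le1/3$, and $h_n(z)+z\le Cz^{5/4}$
for all $z$. Testing the equation with $w_n$ and using H\"older's inequality,
\begin{equation}\label{neh}
\E(w_n)+\|w_n\|_2^2\le C\int_{E_n}w_n^{9/4}d\sigma\le C\|w_n\|_3^{15/8}.
\end{equation}
By \eqref{S} the left hand side is bounded. It follows that
$\int|w_nh_n(w_n)|d\sigma\le C$, because the positive part of the integrand has
bounded integral and the total integral is $\E(w_n)$. By \eqref{inf},
\[
\|w_n\|_\infty\le C+C\|w_n\|_5^{5/4}\le C+C\|w_n\|_\infty^{1/2}\|w_n\|_3^{3/4},
\]
so $w_n$ is bounded. The first inequality in \eqref{neh} also gives
$\|w_n\|_3^2\le C\|w_n\|_3^3$, that is $\|w_n\|_3\ge c$.

Since $h_n\to h_1$ uniformly on bounded sets, Lemma \ref{comp} gives a bounded weak
solution $w\ge0$ of the equations in \eqref{L}. The integrability conditions for
$T=\infty$ follow from Fatou's lemma. When $T=\infty$, monotonicity and \eqref{tr}
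give
\begin{equation}\label{dec}
\hat w_n(s)^2\le C/|s|\qquad\text{for }|s|\le T_n .
\end{equation}
So in both cases the bound $\|w_n\|_3\ge c$ passes to the limit, and $w\not\equiv0$.
As $h_1$ is H\"older continuous, $w$ is $C^1$ up to the boundary, and $w>0$ by
Hopf's lemma.

If $w\equiv1$, then $T<\infty$, and both $w_n-1$ and $A(w_n-1)=h_n(w_n)$ tend to $0$
in $L^4(d\sigma)$. The last claim follows from \eqref{inf}.
\end{proof}

Next we study the bifurcation point, uniformly in $p$.

\begin{lemma}\label{loc}
There is $\rho>0$ with the following property. Let $p-1<\rho$, $|T-\pi|<\rho$, and
let $w$ be a nonconstant solution of \eqref{W} with $\|w-1\|_\infty<\rho$. Then
$T>T_p$, and $w$ is the only such solution up to translations in $s$. After a
translation $w$ is even, and then the kernel of $Q_w$ contains no nonzero even
function.
\end{lemma}

\begin{proof}
Let $\langle f\rangle=\frac1{2T}\int f\,d\sigma$. Let $\psi=\chi(t)\cos(\pi s/T)$ be
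the eigenfunction of $A$ for $\lambda=\lambda(T)$, with $\langle\psi^2\rangle=1$. It
is uniformly bounded by \eqref{inf}. Let $p\to1$ and $T\to\pi$. By Lemma
\ref{comp}, $\lambda\to1$ and $\langle\psi^4\rangle\to3/2$. Moreover the next even
eigenvalue $\lambda'$ and the second odd eigenvalue both tend to $2$.

Translate $w$ so that it is orthogonal to $\chi(t)\sin(\pi s/T)$. Its odd part $d$
solves $Ad=(1+O(\rho))d$ and is orthogonal to the first odd eigenfunction. Hence
$d=0$.

On even functions orthogonal to $\psi$, the inverse of $A-1$ is uniformly bounded
in $L^2(d\sigma)$, and therefore in $L^\infty$ by \eqref{inf}. We write
$w=1+\tau\psi+z$ with $\langle z\psi\rangle=0$, and
\[
N(v)=h_p(1+v)-v=\frac p2v^2+\frac{p(p-2)}6v^3+O(v^4).
\]
The component of the equation orthogonal to $\psi$ has a unique small solution
$z(\tau)$, in a neighborhood of $0$ in $L^\infty$ independent of $p$ and $T$. It is
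smooth in $\tau$ with uniformly bounded derivatives, and
$z=\frac p2\tau^2(A-1)^{-1}\psi^2+O(\tau^3)$. The remaining equation is
\[
F(\tau):=(\lambda-1)\tau-\big\langle\psi\,N(\tau\psi+z(\tau))\big\rangle=0 .
\]
The translation $s\mapsto s+T$ shows that $F$ is odd. Hence
$F(\tau)=(\lambda-1)\tau+\kappa\tau^3+O(\tau^5)$, where
\begin{equation}\label{kappa}
\kappa=-\frac{p^2}2\big\langle\psi^2(A-1)^{-1}\psi^2\big\rangle
-\frac{p(p-2)}6\langle\psi^4\rangle .
\end{equation}
Since $\psi^2-1$ is orthogonal to $1$ and to $\psi$,
\[
\big\langle\psi^2(A-1)^{-1}\psi^2\big\rangle
\le-1+\frac{\langle\psi^4\rangle-1}{\lambda'-1}\to-\frac12 .
\]
So $\kappa\ge1/4$ if $\rho$ is small, and $(F(\tau)/\tau)'=2\kappa\tau+O(\tau^3)>0$
on a fixed interval $(0,\tau_0)$. Thus $F$ has at most one zero there. This zero is
simple, and it can exist only if $\lambda<1$, that is, if $T>T_p$. A simple zero
of $F$ gives a solution which is nondegenerate among even functions.
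\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Existence for $\alpha>\alpha_k$ is contained in Lemma \ref{gs}. Formula \eqref{asym}
follows from \eqref{delta}, \eqref{Tp} and $T_p\to\pi$.

Suppose that $p_n\to1$ and that $w_n$ is a nonconstant solution of \eqref{W} with
$T_n\le T_{p_n}$. Replacing $T_n$ by an integer multiple, we may assume
$T_{p_n}/2<T_n\le T_{p_n}$, and then that $T_n\to T\in[\pi/2,\pi]$. By Lemma
\ref{conv} and Proposition \ref{rig}, $\|w_n-1\|_\infty\to0$. If $T=\pi$, this
contradicts Lemma \ref{loc}. If $T<\pi$, the spectrum of $A$ stays away from $1$,
while $A(w_n-1)=(1+o(1))(w_n-1)$. Hence $w_n\equiv1$, again a contradiction.
\end{proof}

For $T>T_p$, let $\mathcal M_T$ be the set of nonconstant monotone solutions of
\eqref{W} of index one with $M(w)\le M_0$. By Lemma \ref{gs} and \eqref{M0}, it
contains a translate of every ground state.

\begin{proposition}\label{ndH}
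If $p$ is close enough to $1$, then for all $T>T_p$ and all $w\in\mathcal M_T$ the
kernel of $Q_w$ contains no nonzero even function.
\end{proposition}

\begin{proof}
Suppose that $p_n\to1$, $T_n\to T\in[\pi,\infty]$, $w_n\in\mathcal M_{T_n}$, and that
$\phi_n$ is an even element of the kernel with $\|\phi_n\|_2=1$. Let $w$ be the
limit given by Lemma \ref{conv}. It is monotone.

We show that $w$ has index one. For $\zeta\in C_c^\infty(\overline{\Sigma_T})$, the
equation and the index condition for $w_n$ give
\[
\int a\,w_n^2|\nabla\zeta|^2-\int w_n^{p_n+1}\zeta^2d\sigma=Q_{w_n}(w_n\zeta)
\ge-\frac1{M(w_n)}\Big(\int w_n^{p_n+1}\zeta\,d\sigma\Big)^2 .
\]
The left hand side tends to $Q_w(w\zeta)$, and $M(w_n)$ is bounded below. So
$Q_w(w\zeta)\ge0$ whenever $\int_{\{t=0\}}w^2\zeta=0$, and the claim follows by
density.

If $w\equiv1$, the index condition forces $T=\pi$. Then Lemma \ref{loc} applies to
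$w_n$ and gives a contradiction. So $w$ is nonconstant.

Choose $C_0$ such that $h_n'(w_n)\le C_0$ for all $n$. Then
\begin{equation}\label{phin}
\E(\phi_n)+\int\big(C_0-h_n'(w_n)\big)\phi_n^2\,d\sigma=C_0 .
\end{equation}
By Lemma \ref{comp}, $\phi_n$ converges to an even function $\phi$ along a
subsequence.

No mass is lost when $T=\infty$. Indeed, given a large $L$, by \eqref{dec} and
\eqref{tr} there is $R$ such that the $\sigma$-measure of $\{|s|>R,\ w_n>e^{-L}\}$
tends to $0$. The integral of $\phi_n^2$ over this set tends to $0$ by \eqref{S}.
On the rest of $\{|s|>R\}$ we have $h_n'(w_n)\le h_n'(e^{-L})\to1-L$. Hence
\eqref{phin} gives $\limsup\int_{\{|s|>R\}}\phi_n^2\,d\sigma\le C/L$.

Therefore $\int_{\{t=0\}}\phi^2=1$, and $\int w_n^{p_n}\phi_n\,d\sigma=0$ gives
$\int_{\{t=0\}}w\phi=0$. By \eqref{phin} and Fatou's lemma, $\phi$ lies in the domain
of $Q_w$ and $Q_w(\phi)\le0$. As $w$ has index one, $\phi$ is a constrained
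minimizer. Testing with $w$ shows that the Lagrange multiplier vanishes. So $\phi$
is in the kernel of $Q_w$, which contradicts Proposition \ref{nd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We take $p_0$ so close to $1$ that Theorem \ref{t1} and Proposition \ref{ndH} hold,
and that $p-1<\rho$ and $|T_p-\pi|<\rho$. We shall prove that $\mathcal M_T$ has only
one element. Since \eqref{W} depends only on $T$, we may take $k=1$ and
$T=\pi\delta\beta$. In the variables $(\theta,y)$, solutions are critical points of
\[
J_\beta(u)=\int_{-\pi}^{\pi}\!\int_0^\infty\Big(\frac\beta2u_y^2+\frac1{2\beta}u_\theta^2
-\frac\beta{p+1}e^{-2y}u_+^{p+1}\Big)dy\,d\theta ,
\]
and the critical value is $M(w)$ times a positive constant depending only on $p$.

\emph{Step 1. Local continuation.}
Let $w\in\mathcal M_{T_0}$. By Proposition \ref{ndH} and the implicit function
theorem, it lies on a locally unique $C^1$ curve of even solutions $u_\beta$. At
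$T_0$ the second even and the second odd eigenvalue of the linearized operator
are positive, and they remain so nearby. Hence $\partial_\theta u_\beta$ remains a
first odd eigenfunction, with eigenvalue $0$. So nearby solutions are nonconstant,
monotone and of index one.

\emph{Step 2. The energy increases with $T$.}
In the variables $(\xi,y)$ define
\[
\mathcal H(\xi)=\int_0^\infty\Big(\frac12u_y^2-\frac12u_\xi^2
-\frac{e^{-2y}u^{p+1}}{p+1}\Big)dy .
\]
Since $u\in C^2(\overline{B_1})$, its first and second derivatives decay
exponentially in $y$. The equation gives
$\mathcal H'=\int_0^\infty(u_\xi u_y)_y\,dy=0$, and therefore
$\frac d{d\beta}J_\beta(u_\beta)=2\pi\mathcal H$. On the ray $\theta=\pi$ we have
$u_\xi=0$ and $u_{\xi\xi}\ge0$. So on this ray
\[
\int_0^\infty u_y^2\,dy=\int_0^\infty u\,(u_{\xi\xi}+e^{-2y}u^p)\,dy
\ge\int_0^\infty e^{-2y}u^{p+1}dy ,
\]
which gives $\mathcal H>0$. Thus the curve stays in $\mathcal M_T$ as $T$ decreases.

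\emph{Step 3. Global continuation.}
Let $(T_*,T_0]$, with $T_*\ge T_p$, be the largest interval on which the curve can
be continued within $\mathcal M_T$. The energy is bounded and the problem is
subcritical. So, along a sequence $T\downarrow T_*$, the solutions converge strongly
to a monotone solution of index one with $M\le M_0$. If this limit were
nonconstant, Theorem \ref{t1} would give $T_*>T_p$, and Step 1 would extend the
curve. So the limit is $w\equiv1$. Since it has index one, $T_*=T_p$ by \eqref{Tp}.
By \eqref{inf}, $\|w-1\|_\infty\to0$ as $T\downarrow T_p$.

By Lemma \ref{loc}, the curves through two elements of $\mathcal M_{T_0}$ coincide for
$T$ close to $T_p$. By local uniqueness they coincide on all of $(T_p,T_0]$. Hence
$\mathcal M_{T_0}$ has a single element, and the $k$-ground state is unique up to
rotations.

The linearized operator has no even $k$-symmetric kernel, by Proposition
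\ref{ndH}. Its odd $k$-symmetric kernel is spanned by $\partial_\theta u$, by Lemma
\ref{gs}. By Theorem \ref{t3} there is nothing else in the kernel. Finally, the
implicit function theorem among even functions of $H^1_0(B_1)$ shows that the
curve is of class $C^1$ in $\alpha$.
\end{proof}

\section{A result for the half-Laplacian on the circle}\label{s6}

\begin{proof}[Proof of Theorem \ref{t4}]
With $u=\lambda^{1/(p-1)}w$, problem \eqref{stek} becomes $\mu|D|w=h_p(w)$, where
$\mu=1/((p-1)\lambda)$. As in Lemma \ref{gs}, least energy solutions have index one
and are monotone after a rotation. For $\mu\ge1$ they are constant, by Proposition
\ref{rig}. For $\mu<1$ they are not, because $w\equiv1$ does not have index one.

Let $\mu<1$ and let $w$ be a nonconstant monotone solution of index one. By
Proposition \ref{nd} it is nondegenerate among even functions, and $w'$ is a first
odd eigenfunction. This gives the statement on the kernel. As in Step 1 above, $w$
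can be continued in $\mu$ within this class.

For $\mu$ in a compact subset of $(0,\infty)$ the solutions form a compact set.
Indeed $\int w^p=\int w\le2\pi$ and $\max w\ge1$. The kernel $G$ belongs to every
$L^q$ with $q<\infty$, so $w$ is bounded in every such $L^q$, and then in $C^{1,1/2}$.
As in Step 3 above, the curve therefore continues up to $\mu=1$, where it tends to
$w\equiv1$.

Near this point we repeat the reduction of Lemma \ref{loc} with $A=\mu|D|$ and
$\psi=\sqrt2\cos\theta$. At $\mu=1$, formula \eqref{kappa} gives
\[
\kappa=\frac{p^2}4-\frac{p(p-2)}4=\frac p2>0 .
\]
So for $\mu$ close to $1$ there is at most one nonconstant monotone solution close
to $1$. Hence all these curves coincide, and uniqueness follows.
\end{proof}

\end{document}
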